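\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\newcommand{\iso}{\cong}
\newcommand{\lra}[1]{\langle #1 \rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tor}{\mathrm{tor}}

\title{Units in Grothendieck--Witt Rings via the Exterior Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bachmann's theorem that the sheaf $\ul{GW}^\times$
extends to a homotopy module whose transfers are Rost's norms. The logarithm
is written as a power series in the second exterior power, and its
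compatibility with norms is read off from the antisymmetric square of a tensor
product. The $GW$-module structure on $GW^\times$ is obtained as a consequence.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the sheaf $\ul{GW}$ of unramified Grothendieck--Witt rings
over a perfect field $k$ of characteristic not $2$, and its subsheaf of units
$\ul{GW}^\times$. For a finite \'etale algebra $A$ over a field $F$ there is an
additive transfer $\tr_{A/F}: GW(A) \to GW(F)$, and also Rost's multiplicative
transfer $N_{A/F}$. Bachmann \cite{B} showed that $GW(F)^\times$ is a
$GW(F)$-module, the action being characterised by
\[ u^{\tr_{A/F}(1)} = N_{A/F}(u|_A). \]
His main theorem is that there is an exact sequence of homotopy modules
\[ 0 \to \ul{K}^W_{*+2}/[-1]\ul{K}^W_{*+1} \to
   \ul{K}^{MW}_*/2 \oplus \ul{K}^W_{\tor,*+2} \to T_* \to 0 \]
with $T_0 \iso \ul{GW}^\times$, in such a way that the module structure of $T_0$
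is the one above and the cohomological transfers of $T_0$ are Rost's norms.

We reprove these results in full, as Theorems \ref{thm:module} and
\ref{thm:main}. The proof rests on two closed formulas:
\begin{align*}
\log u &= \sum_{m \ge 1} \frac{(-2)^{m-1}}{m} (\lambda^2 u)^m
   && (u \in 1 + I^2_\tor), \\
(-1)^x &= (-1)^{\dim x} \det(x) \bigl(1 + (\lra{2}-1)(x - \dim x)\bigr)
   && (x \in GW).
\end{align*}
We take the right hand sides as definitions. They involve only operations which
exist on vector bundles with forms, so they give morphisms of sheaves, and the
presentation of $\ul{GW}^\times$ follows quickly. What remains is to compare
norms with transfers. This comes down to one computation in linear algebra over
a quadratic extension.

\paragraph{Organisation.}
Section \ref{sec:transfers} contains that computation, a formula for the
exterior square of a norm. In Section \ref{sec:log} we show that the logarithm is
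an isomorphism and turns quadratic norms into transfers. In Section
\ref{sec:module} we present the unit group, treat norms of arbitrary degree, and
deduce the module structure. Section \ref{sec:delooping} proves the main
theorem. The results we quote on quadratic forms and on homotopy modules are
stated in two appendices, with labels (Q1)--(Q5) and (H1)--(H4).

\paragraph{Relation to earlier work.}
The only earlier proof we know is that of \cite{B}. It begins by constructing
the module structure, using Serre's description of the Witt invariants of
\'etale algebras. It then proves strict homotopy invariance of $\ul{GW}^\times$ by
a filtration argument, deloops the terms of the filtration, and obtains the
logarithm as a limit over rational function fields in more and more variables.
These steps use Wittkop's computations of norms \cite{W}, bounds on virtual
cohomological dimension, and continuity arguments. None of this is needed below,
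and no result of \cite{B} is assumed. We do keep three of its arguments: the
description of the units in $1+I^2$, the reduction to quadratic extensions by a
Sylow subgroup, and the appeal to a theorem of Arason and Elman for injectivity
of the first map in the exact sequence.

An exponential on the torsion of $I^2$, and the resulting description of the
units of a Witt ring, go back to Marshall \cite{Ma}, who used divided powers.
Totaro \cite{T} identifies the second divided power with $\lambda^2$. Our
Proposition \ref{prop:log} is a version of Marshall's result; we prove it
directly, in a form that applies to sections of $\ul{GW}$. The series for $\log$
is modelled on Rezk's $K(1)$-local logarithm $\frac1p \log(u^p/\psi^p u)$
\cite[Theorem 1.9]{Re}: on $GW$ the Adams operation $\psi^2$ is the dimension, so
for $\dim u = 1$ our series is formally $\frac12 \log(u^2)$. The contribution of
this note is the direct comparison of this series with norms, together with the
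formula for $(-1)^x$. The latter extends a computation made in \cite{B} on $I^2$.

\paragraph{Notations and conventions.}
All fields have characteristic different from $2$. A \emph{form} is a
nondegenerate symmetric bilinear form. We write $I = I(F)$ for the kernel of
$\dim: GW(F) \to \ZZ$, and $I^n_\tor$ for the torsion subgroup of $I^n$. The
homomorphism $\det: (GW(F),+) \to GW(F)^\times$ sends a form to its top exterior
power, so $\det \lra{a} = \lra{a}$ and $\det(x)^2 = 1$. Constructions for fields
are extended to \'etale algebras factor by factor. Put
\[ \delta = \lra{2} - 1. \]
Since $\lra{1,1} \iso \lra{2,2}$, we have $2\delta = 0$ and
$\delta^2 = -2\delta = 0$.

\section{Exterior squares and multiplicative transfers}
\label{sec:transfers}

\subsection{The exterior square}

The second exterior power of forms extends to the operation $\lambda^2$ on
$GW(F)$ determined by $\lambda^2\lra{a} = 0$ and
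\begin{equation} \label{eq:sum}
 \lambda^2(x+y) = \lambda^2 x + \lambda^2 y + xy.
\end{equation}

\begin{lemm} \label{lemm:lambda}
For $x, y \in GW(F)$ we have
\begin{align}
 x^2 &= \dim x + 2\lambda^2 x, \label{eq:square} \\
 \lambda^2(xy) &= \dim(x)\,\lambda^2 y + \dim(y)\,\lambda^2 x
     + 2\,\lambda^2 x\,\lambda^2 y. \label{eq:product}
\end{align}
Moreover $\lambda^2(I) \subset I$, and $\lambda^2(I^n) \subset I^{n+1}$ for
$n \ge 2$.
\end{lemm}
\begin{proof}
The ring $GW(F)$ is a quotient of the torsion-free group ring
$\ZZ[F^\times/F^{\times 2}]$. There $x^2 - \dim x$ is always divisible by $2$. The
operation $x \mapsto (x^2 - \dim x)/2$ vanishes on group elements and satisfies
\eqref{eq:sum}, so it lifts $\lambda^2$. It visibly satisfies \eqref{eq:square} and
\eqref{eq:product}.

By \eqref{eq:square}, $\lambda^2(I) \subset I$. Let $n \ge 2$ and assume
inductively that $\lambda^2$ preserves $I^{n-1}$. For $x \in I$ and
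$y \in I^{n-1}$ we get $\lambda^2(xy) = 2\lambda^2 x\,\lambda^2 y \in I^{n+1}$,
because $2I \subset I^2$. Every element of $I^n$ is a sum of such products, so
\eqref{eq:sum} finishes the proof.
\end{proof}

For a form $V$, the flip decomposes $U = V \otimes V$ as an orthogonal sum
$U^+ \perp U^-$ of symmetric and antisymmetric tensors. If $V$ has an orthogonal
basis $e_i$ with values $a_i$, then $e_i \otimes e_i$ has value $a_i^2$, and
$e_i \otimes e_j \pm e_j \otimes e_i$ has value $2a_ia_j$ for $i<j$. Hence, setting
$\theta x = \lra{2}\lambda^2 x$, we have
\begin{equation} \label{eq:eigen}
 U^- = \theta V, \qquad U^+ = \dim V + \theta V \qquad \text{in } GW(F).
\end{equation}

\subsection{Transfers and norms}

Let $A/F$ be finite \'etale. The transfer $\tr = \tr_{A/F}$ composes a form with
the trace of $A/F$. It is additive, transitive and compatible with base change,
and it satisfies the projection formula $\tr(x \cdot z|_A) = \tr(x)z$. Write
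$n: A^\times \to F^\times$ for the usual norm. Comparing Gram matrices gives
$\det \tr\lra{a} = \lra{n(a)} \det \tr(1)$. Consequently
\begin{equation} \label{eq:det}
 \det \tr(x) = \lra{n(a)} \qquad \text{if } x \in I(A)
 \text{ and } \det x = \lra{a}.
\end{equation}
By (Q1) it follows that $\tr(I^2(A)) \subset I^2(F)$, and so
$\tr(I^2_\tor(A)) \subset I^2_\tor(F)$.

A map of abelian groups is \emph{polynomial} if for some $r$ all its $r$-fold
iterated differences vanish. Sums and composites of polynomial maps are
polynomial, as are products when the target is a ring. For example $\lambda^2$ is
polynomial by \eqref{eq:sum}. \emph{An identity between polynomial maps on
$GW(A)$ need only be checked on forms.} Indeed, if $f$ is polynomial and vanishes
on forms, then the sequence $m \mapsto f(V+mW)$ has vanishing $r$-th differences
and is zero for $m \ge 0$, so it is also zero for $m=-1$.

We recall the definition of Rost's norm \cite{Ro,K}; see \cite{Fe} for the
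underlying functor on modules. If $V$ is a form over $A$, then $N(V)$ is the form
over $F$ obtained by Galois descent from the tensor product of the conjugates of
$V$. The map $N = N_{A/F}: GW(A) \to GW(F)$ is the unique polynomial extension of
this construction. It is multiplicative, transitive and compatible with base
change, and $N_{A \times B/F}(x,y) = N_{A/F}(x)N_{B/F}(y)$. These identities hold
for forms, and hence in general.

\subsection{The exterior square of a norm}

Let $A/F$ be a quadratic field extension, and denote conjugation by a bar. Then
\[ \tr(\bar{x}) = \tr(x), \qquad \tr(x)|_A = x + \bar{x}. \]
The norm of a form $V$ is the space of fixed points of the semilinear involution
\[ c: V \otimes_A \bar{V} \to V \otimes_A \bar{V}, \qquad
   v \otimes \bar{w} \mapsto w \otimes \bar{v}. \]
In particular $N\lra{a} = \lra{a\bar{a}}$ and $\dim N(x) = (\dim x)^2$. If $c$
interchanges two orthogonal subforms $M$ and $cM$, then $m \mapsto m + cm$ is an
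isometry
\begin{equation} \label{eq:descent}
 \tr(M) \iso (M \perp cM)^c.
\end{equation}
Applying this to the cross terms in
$(V \perp W) \otimes (\bar{V} \perp \bar{W})$ gives the familiar formula
(cf.\ \cite[Satz 2.5]{W})
\begin{equation} \label{eq:addition}
 N(x+y) = N(x) + N(y) + \tr(x\bar{y}),
\end{equation}
first for forms and then, by polynomiality, for all $x, y \in GW(A)$. The same
method gives the identity on which our proof depends.

\begin{prop} \label{prop:key}
Let $A/F$ be a quadratic field extension and $x \in GW(A)$. Then
\[ \theta(Nx) = \tr\bigl(\theta x \cdot (\dim x + \overline{\theta x})\bigr). \]
\end{prop}
\begin{proof}
Both sides are polynomial in $x$, so we may take $x$ to be a form $V$. Put
$U = V \otimes V$. Reordering tensor factors gives
\[ (NV \otimes_F NV) \otimes_F A
   \iso (V \otimes \bar{V}) \otimes (V \otimes \bar{V}) \iso U \otimes \bar{U}. \]
On the right, the Galois action is the involution $c$ of $U \otimes \bar{U}$, and
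the flip of $NV \otimes NV$ is the tensor product of the flips of $U$ and
$\bar{U}$. Its $(-1)$-eigenspace is therefore
\[ \bigl(U^- \otimes \overline{U^+}\bigr) \perp
   \bigl(U^+ \otimes \overline{U^-}\bigr). \]
The two summands are interchanged by $c$. By \eqref{eq:descent}, the
antisymmetric part of $NV \otimes NV$ is $\tr(U^- \otimes \overline{U^+})$. Now apply
\eqref{eq:eigen} to $NV$ and to $V$.
\end{proof}

\section{The logarithm}
\label{sec:log}

We want to treat fields and smooth schemes together, and so make the following
definition.

\begin{defn}
A subring $R \subset GW(F)$ is \emph{stable} if it contains $\delta$ and is mapped
into itself by $\lambda^2$ and $\det$. We put $I^n_R = R \cap I^n(F)$ and
$I^n_{R,\tor} = R \cap I^n_\tor(F)$.
\end{defn}

The ring $GW(F)$ is stable, and so is the subring generated by $\lra{2}$ and any
set of one-dimensional forms. Intersections of stable subrings are stable.

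\begin{lemm} \label{lemm:units}
For $R$ stable and $n \ge 2$ we have $R^\times \cap (1 + I^n_R) = 1 + I^n_{R,\tor}$.
\end{lemm}
\begin{proof}
If $x$ is torsion then it is nilpotent by (Q2), so $1+x \in R^\times$. Conversely,
suppose $x \in I^2$ and $1+x$ is a unit. For any ring homomorphism
$s: GW(F) \to \ZZ$ we have $s(I) \subset 2\ZZ$, so $s(x) \in 4\ZZ$. Also
$1+s(x) = \pm 1$. Hence $s(x) = 0$, and $x$ is torsion by (Q2).
\end{proof}

Consider the power series
\[ \ell(Y) = \tfrac12 \log(1+2Y) = \sum_{m \ge 1} \frac{(-2)^{m-1}}{m} Y^m
   \in \ZZ_{(2)}[[Y]]. \]
Writing $Y * Z = Y + Z + 2YZ$, we have $1 + 2(Y*Z) = (1+2Y)(1+2Z)$ and hence
\begin{equation} \label{eq:ell}
 \ell(Y*Z) = \ell(Y) + \ell(Z).
\end{equation}
By (Q2), a torsion element $y \in GW(F)$ is nilpotent and is killed by a power of
$2$. Thus $\ell(y)$ makes sense, and it lies in $y + y^2\ZZ[y]$.

Let $n \ge 2$ and $u = 1+x$ with $x \in I^n_{R,\tor}$. Then
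$\lambda^2 u = x + \lambda^2 x$ lies in $I^n_R$ by Lemma \ref{lemm:lambda}, and it is
torsion because $2\lambda^2 x = x^2$. We can therefore define
\[ \log u := \ell(\lambda^2 u) \in I^n_{R,\tor}. \]
This does not depend on $R$ or $n$, and it commutes with field extensions.

\begin{prop} \label{prop:log}
For $R$ stable and $n \ge 2$, the map
$\log: (1 + I^n_{R,\tor}, \times) \to (I^n_{R,\tor}, +)$ is an isomorphism of groups.
\end{prop}
\begin{proof}
If $\dim u = \dim v = 1$, then \eqref{eq:product} reads
$\lambda^2(uv) = \lambda^2 u * \lambda^2 v$. So $\log$ is a homomorphism by
\eqref{eq:ell}.

For $m \ge 2$ and $x \in I^m_\tor$, Lemma \ref{lemm:lambda} gives
$\log(1+x) \equiv x \pmod{I^{m+1}}$. If $\log(1+x) = 0$, it follows inductively
that $x \in \bigcap_m I^m$, which is zero by (Q3). Thus $\log$ is injective.

Finally let $y \in I^n_{R,\tor}$. It lies in a subring $B \subset GW(F)$ generated by
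$\lra{2}$ and finitely many one-dimensional forms. As an abelian group $B$ is
finitely generated, so $I^n_{R \cap B,\tor}$ is a finite set containing $y$. Since
$R \cap B$ is stable, $x \mapsto \log(1+x)$ maps this set into itself. This map is
injective, hence surjective.
\end{proof}

We denote the inverse of $\log$ by $\exp$. We will need one of its values. If
$z \in I$, then $\delta z \in I^2_\tor$ has square zero. Since
$\lambda^2\delta = -\delta$, formula \eqref{eq:product} gives
$\lambda^2(\delta z) = -2\delta\lambda^2 z = 0$. Hence
$\log(1+\delta z) = \ell(\delta z) = \delta z$, that is,
\begin{equation} \label{eq:expdelta}
 \exp(\delta z) = 1 + \delta z \qquad (z \in I).
\end{equation}

\begin{prop} \label{prop:lognorm}
Let $A/F$ be a quadratic field extension and $u \in 1 + I^2_\tor(A)$. Then
$Nu \in 1 + I^2_\tor(F)$ and $\log Nu = \tr \log u$.
\end{prop}
\begin{proof}
The norm is multiplicative and maps $I(A)$ to $I(F)$, and $\tr$ preserves $I^2$.
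So \eqref{eq:addition} shows first that $N(I^2(A)) \subset I^2(F)$, and then that
$Nu \in 1 + I^2(F)$. Since $Nu$ is a unit, Lemma \ref{lemm:units} gives the first
claim.

For $z \in I$ we have $\delta z^2 = 2\delta\lambda^2 z = 0$, and so
$(\lra{2}z)^m = \lra{2}z^m$ for all $m \ge 1$. Thus $\ell(\theta v) = \lra{2}\log v$ for
any $v \in 1 + I^2_\tor$. By the projection formula it is therefore enough to show
that $\ell(\theta Nu) = \tr \ell(\theta u)$. Put $y = \theta u$ and $w = y + y\bar{y}$.
Proposition \ref{prop:key} says that $\theta Nu = \tr w$, so we have to prove
\[ \ell(\tr w) = \tr \ell(y). \]

Write $\ell(Y) = Yg(Y)$. Since $(\tr w)|_A = w + \bar{w} = y * \bar{y}$, the
projection formula gives
\[ \ell(\tr w) = \tr(w)\, g(\tr w) = \tr\bigl(w\, g(y * \bar{y})\bigr). \]
Hence $\ell(\tr w) - \tr \ell(y) = \tr f(y,\bar{y})$, where
\[ f(Y,Z) = (Y + YZ)\, g(Y*Z) - \ell(Y) \in \ZZ_{(2)}[[Y,Z]]. \]
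By \eqref{eq:ell} we have $f(Y,Z) + f(Z,Y) = \ell(Y*Z) - \ell(Y) - \ell(Z) = 0$. As
$\ZZ_{(2)}$ is torsion-free, $f$ has the form $\sum_{i<j} c_{ij}(Y^iZ^j - Y^jZ^i)$.
But $y^i\bar{y}^j$ and $y^j\bar{y}^i$ are conjugate, so they have the same transfer.
Thus $\tr f(y,\bar{y}) = 0$.
\end{proof}

\section{The module structure on $GW^\times$}
\label{sec:module}

For $x \in GW(F)$ put
\[ \sigma(x) = (-1)^{\dim x} \det(x) \bigl(1 + \delta(x - \dim x)\bigr). \]
Because $\delta^2 = 2\delta = 0$, each of the three factors is a homomorphism
$(GW(F),+) \to GW(F)^\times$ whose values have square $1$. So the same is true of
$\sigma$. We have $\sigma(1) = -1$, and by \eqref{eq:expdelta} and (Q1),
\begin{equation} \label{eq:sigma}
 \sigma(x) = \det(x)\exp(\delta x) \equiv 1 + x \pmod{I^2} \qquad (x \in I).
\end{equation}
For a stable subring $R$ we now have a homomorphism
\[ \Phi: R \oplus I^2_{R,\tor} \to R^\times, \qquad \Phi(x,y) = \sigma(x)\exp(y). \]

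\begin{prop} \label{prop:presentation}
The map $\Phi$ is surjective, and its kernel is the $R$-submodule
\[ \{ (x + 2z, \delta x) \mid x \in I^2_R,\ z \in R \}. \]
\end{prop}
\begin{proof}
Let $u \in R^\times$. After multiplying by $\sigma(1) = -1$ if necessary, we have
$u = 1+x$ with $x \in I_R$. By \eqref{eq:sigma}, the unit $u\sigma(-x)$ lies in
$1 + I^2_R$. It is thus in the image of $\exp$, by Lemma \ref{lemm:units} and
Proposition \ref{prop:log}. This proves surjectivity.

For $x \in I^2_R$ we have $\det x = 1$, so \eqref{eq:sigma} gives
\[ \Phi(x+2z,y) = \exp(\delta x + y). \]
This equals $1$ precisely when $y = -\delta x = \delta x$. It remains to show that
$\Phi(x',y) = 1$ forces $x' \in I^2_R + 2R$. Taking dimensions shows that $\dim x'$
is even, so $x' = x + 2m$ with $x \in I_R$ and $m \in \ZZ$. Reducing modulo $I^2$ and
using \eqref{eq:sigma} gives $x \in I^2_R$.
\end{proof}

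\begin{prop} \label{prop:transfer}
Let $A/F$ be finite \'etale, $x \in GW(A)$ and $y \in I^2_\tor(A)$. Then
\[ N_{A/F}\,\Phi(x,y) = \Phi(\tr_{A/F} x, \tr_{A/F} y). \]
\end{prop}
\begin{proof}
Suppose first that $A = F(\sqrt{d})$ is a quadratic field extension. Proposition
\ref{prop:lognorm} says that $N\exp(y) = \exp(\tr y)$, so we need to show that
$N\sigma(x) = \sigma(\tr x)$. Both sides are homomorphisms in $x$, so we may assume
that $x \in I(A)$ or $x = 1$.

If $x \in I(A)$, then \eqref{eq:sigma}, \eqref{eq:det} and Proposition
\ref{prop:lognorm} give
\[ N\sigma(x) = N(\det x)\, N\exp(\delta x) = \det(\tr x)\exp(\delta \tr x)
   = \sigma(\tr x). \]
For $x = 1$, put $\tau = \tr(1) = \lra{2} + \lra{2d}$. Formula \eqref{eq:addition}
gives $0 = N(1-1) = 1 + N(-1) - \tau$, so $N\sigma(1) = \tau - 1$. On the other hand
$\lra{d}\tau = \tau$ and $\delta\tau = -\delta\tau = \tau - 1 - \lra{d}$, so
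\[ \sigma(\tau) = \lra{d}(1 + \delta\tau) = \lra{d} + \delta\tau = \tau - 1. \]
This settles the quadratic case.

By transitivity and the product formula for norms, the proposition now holds
whenever $A$ is a product of towers of quadratic extensions of $F$. In general,
choose a finite Galois extension $E/F$ splitting $A$, and let $F'$ be the fixed
field of a Sylow $2$-subgroup of its Galois group. Then $A \otimes_F F'$ is a
product of intermediate fields of $E/F'$. Each of them is a tower of quadratic
extensions of $F'$, since any subgroup of a finite $2$-group is reached by a chain
of inclusions of index $2$. Both sides of the desired identity commute with base
change, so they become equal in $GW(F')$. As $[F':F]$ is odd, they are equal by
(Q4).
\end{proof}

\begin{thm} \label{thm:module}
For any field $F$ of characteristic not $2$ there is a unique $GW(F)$-module
structure $(z,u) \mapsto u^z$ on $GW(F)^\times$ such that
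$u^{\tr_{A/F}(1)} = N_{A/F}(u|_A)$ for every finite \'etale $A/F$. It has the
following properties.
\begin{enumerate}[(i)]
\item $\Phi(x,y)^z = \Phi(zx,zy)$. In particular $(-1)^z = \sigma(z)$, and
  $\log(u^z) = z\log u$ for $u \in 1 + I^2_\tor(F)$.
\item It commutes with field extensions.
\item Let $A/F$ be finite \'etale. For $u \in GW(F)^\times$, $v \in GW(A)^\times$,
  $z \in GW(F)$ and $w \in GW(A)$ we have
  \[ N_{A/F}\bigl((u|_A)^w\bigr) = u^{\tr_{A/F}(w)}, \qquad
     N_{A/F}\bigl(v^{z|_A}\bigr) = N_{A/F}(v)^z. \]
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:presentation}, the formula in (i) defines a module
structure. It satisfies (ii) because $\Phi$ commutes with field extensions. By
Proposition \ref{prop:transfer}, the identities in (iii) are the images under
$\Phi$ of the projection formula for $\tr_{A/F}$. Taking $w=1$ gives the required
formula for $u^{\tr_{A/F}(1)}$.

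For uniqueness, note that $F$ has trace form $1$ and $F[t]/(t^2-a)$ has trace form
$\lra{2} + \lra{2a}$. These generate $GW(F)$ additively: $a=2$ yields $\lra{2}$, and
then we obtain every $\lra{2a}$.
\end{proof}

\begin{rmk} \label{rmk:same}
Our logarithm agrees with that of \cite{B}. There $\log u$ is the eventual value
of the elements $y_m$ defined by $u^{P_m} = 1 + P_my_m$, where
$P_m = \prod_{i=1}^m (\lra{t_i}-1)$ for independent variables $t_i$. Let
$y = \log u$ in our sense and put $z = P_my$. Then $z^2 = P_m^2y^2$, and
$\lambda^2 z = P_m^2\lambda^2 y$ by Lemma \ref{lemm:lambda}. Both vanish for large $m$,
since $P_m^2 = (-2)^mP_m$. For such $m$ we have $\log(1+z) = z$, and so
$u^{P_m} = \exp(z) = 1 + P_my$.
\end{rmk}

\section{The homotopy module $T_*$}
\label{sec:delooping}

Let $k$ be a perfect field of characteristic not $2$. We use the notation of
Appendix \ref{app:htpy}. Since $\eta h = 0$, multiplication by $\eta^2$ is a
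morphism of homotopy modules $\ul{K}^W_{*+2} \to \ul{K}^{MW}_*$. By (H4) it is
injective, and in degree zero it is the inclusion $\ul{I}^2 \subset \ul{GW}$.

\begin{thm} \label{thm:main}
There is a short exact sequence of homotopy modules over $k$
\[ 0 \to \ul{K}^W_{*+2}/[-1]\ul{K}^W_{*+1}
   \xrightarrow{\ (\eta^2,\ \lra{2}-1)\ }
   \ul{K}^{MW}_*/2 \oplus \ul{K}^W_{\tor,*+2} \to T_* \to 0, \]
where $T_*$ is defined as the cokernel. The map $\Phi$ induces an isomorphism of
sheaves $T_0 \iso \ul{GW}^\times$. Under this isomorphism:
\begin{enumerate}[(i)]
\item the $\ul{GW}$-module structure of $T_0$ is the unique one which on fields is
  given by Theorem \ref{thm:module};
\item the cohomological transfers of $T_0$ along finite \'etale morphisms are
  Rost's multiplicative transfers.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: the exact sequence.}
We have $\eta^2[-1] = \eta(h-2) = -2\eta$. Also $\delta[-1] = 0$ in $K^W_1 = I$,
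because $[-1]$ corresponds to $-2 \in W$. Finally, multiplication by $\delta$ takes
values in the torsion. So the first map is well defined.

By (H1), injectivity can be checked over a field $F$. Suppose that
$x \in K^W_{n+2}(F) = I^{n+2}(F)$ satisfies $\eta^2x \in 2K^{MW}_n(F)$. Mapping to
$K^W_n(F) \subset W(F)$ shows that $x \in 2W(F)$. By (Q5), $x$ lies in
$2I^{n+1}(F) = [-1]K^W_{n+1}(F)$, as required.

\emph{Step 2: the isomorphism.}
Rank, exterior square and top exterior power of bundles with forms commute with
pullback. They define natural operations on the Grothendieck--Witt rings of
affine $k$-schemes, and hence operations $\dim$, $\lambda^2$, $\det$ on the sheaf
$\ul{GW}$. Let $X$ be smooth and connected. By (H1), $R = \ul{GW}(X)$ is then a
stable subring of $GW(k(X))$, and $I^2_R = \ul{I}^2(X)$.

The formulas for $\sigma$ and $\log$ involve only these operations and the ring
structure, so both maps are natural in $X$. By Proposition \ref{prop:log}, $\exp$ is
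defined on $\ul{I}^2_\tor(X)$, and it is natural because it is inverse to $\log$. We
thus have a morphism of sheaves
\[ \Phi: \ul{GW} \oplus \ul{I}^2_\tor \to \ul{GW}^\times. \]
Proposition \ref{prop:presentation} identifies $\ul{GW}^\times$ with the presheaf
cokernel of
\[ \ul{I}^2 \oplus \ul{GW} \to \ul{GW} \oplus \ul{I}^2_\tor, \qquad
   (x,z) \mapsto (x+2z, \delta x). \]
By definition, the sheaf associated with this cokernel is $T_0$. Hence $\Phi$
induces $T_0 \iso \ul{GW}^\times$.

\emph{Step 3: module structure and transfers.}
Sections of $\ul{GW}^\times$ are determined by their values at generic points, and
all the structures in question commute with restriction to generic points. We
may thus work with a finitely generated field $F/k$ and a finite \'etale
$F$-algebra $A$. The surjection
\[ GW(A) \oplus I^2_\tor(A) \to T_0(A) \]
comes from a morphism of homotopy modules, so by (H2) it respects module
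structures and transfers. On $GW$ these are multiplication and $\tr_{A/F}$, by
(H3). The same holds on $I^2_\tor$, since its inclusion in $GW$ comes from the
morphism $\eta^2$. Statement (i) is now Theorem \ref{thm:module}(i), and statement
(ii) is Proposition \ref{prop:transfer}.
\end{proof}

\begin{rmk}
In particular $\ul{GW}^\times$ is strictly homotopy invariant. By Proposition
\ref{prop:log} and Theorem \ref{thm:module}(i), we also obtain $\ul{GW}$-linear
isomorphisms $\log: 1 + \ul{I}^n_\tor \to \ul{I}^n_\tor$ for all $n \ge 2$. The
isomorphism $T_0 \iso \ul{GW}^\times$ chosen in \cite{B} is
$(x,y) \mapsto (-1)^x/\exp(y)$. By Remark \ref{rmk:same}, this is ours followed by
inversion.
\end{rmk}

\appendix

\section{Recollections on quadratic forms}
\label{app:forms}

Let $F$ be a field of characteristic not $2$. For $n \ge 1$ we identify
$I^n \subset GW(F)$ with its isomorphic image in $W(F)$. The first four facts below
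are classical; see \cite[Chapters II, VIII, X and VII]{L} respectively.

\begin{enumerate}[(Q1)]
\item For $x \in I$ we have $x \equiv \det(x) - 1 \pmod{I^2}$, and $x \in I^2$ if and
  only if $\det x = 1$. In particular $2I \subset I^2$.
\item (Pfister.) An element of $GW(F)$ is torsion if and only if it is nilpotent,
  and if and only if it is killed by every ring homomorphism $GW(F) \to \ZZ$, that
  is, by the dimension and all signatures. All torsion is $2$-primary.
\item (Arason--Pfister.) $\bigcap_{n \ge 1} I^n = 0$.
\item (Springer.) If $F'/F$ is a finite field extension of odd degree, then
  $GW(F) \to GW(F')$ is injective.
\item (Arason--Elman \cite[Theorem 2.2]{AE}, for the Pfister form $\lra{1,1}$.)
  In $W(F)$ we have $2W(F) \cap I^{n+1} = 2I^n$. With the convention $I^n = W(F)$ for
  $n \le 0$, this holds for all integers $n$.
\end{enumerate}
Fact (Q5) is used only for the injectivity in Step 1 of Theorem \ref{thm:main}.

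\section{Recollections on homotopy modules}
\label{app:htpy}

Let $k$ be perfect of characteristic not $2$. A homotopy module $M_*$ is a sequence
of strictly homotopy invariant Nisnevich sheaves on smooth $k$-schemes, together
with isomorphisms from $M_n$ to the contraction $(M_{n+1})_{-1}$. We use the
following standard facts.

\begin{enumerate}[(H1)]
\item Homotopy modules form an abelian category \cite[Section 5.2]{Mo1}. Kernels,
  cokernels and torsion submodules are formed degreewise in sheaves, and taking
  sections over a field is exact. For $X$ smooth and connected,
  $M_n(X) \to M_n(k(X))$ is injective \cite[Lemma 6.4.4]{Mo3}. Thus a homotopy
  module which vanishes on all finitely generated fields is zero. Applying the
  injectivity to $M_*/M'_*$ shows that $M'_n(X) = M_n(X) \cap M'_n(k(X))$ for any
  submodule $M'_* \subset M_*$.
\item Every homotopy module is a module over the Milnor--Witt $K$-theory sheaves
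  $\ul{K}^{MW}_*$ and has cohomological transfers along finite \'etale morphisms.
  Both structures commute with base change and with morphisms of homotopy
  modules \cite{Mo4}, \cite[Section 4]{B2}.
\item The sheaf $\ul{K}^{MW}_0$ is the sheaf $\ul{GW}$ associated with
  $X \mapsto GW(X)$, where $1 + \eta[a]$ corresponds to $\lra{a}$
  \cite[Chapter 3]{Mo4}, \cite{OP}. Its cohomological transfer along a finite
  separable field extension $A/F$ is $\tr_{A/F}$ \cite[Theorem 1.9]{H}.
\item Put $h = 1 + \lra{-1}$ and $\ul{K}^W_* = \ul{K}^{MW}_*/h$. Then
  $\ul{K}^W_* \iso \ul{I}^*$, where $\ul{I}^n = \ul{W}$ for $n \le 0$. Here $[a]$ acts
  as $\lra{a} - 1$ and $\eta$ acts as the inclusion $\ul{I}^{n+1} \subset \ul{I}^n$
  \cite{Mo2}.
\end{enumerate}

\end{document}
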